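# The Euler characteristic of random spherical harmonics: all levels, all dimensions, and a non-Gaussian limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f_\ell$ be a Gaussian spherical harmonic of degree $\ell$ on $S^d$, $d\ge2$. We determine the covariance of the Euler characteristics of the sets $f_\ell^{-1}(I)$ up to $o(\ell^d)$, uniformly over intervals. For every interval we find the exact order of the variance and the limit law, including all cases where the leading term vanishes. Apart from deterministic cases, the limit is Gaussian with exactly two exceptions: $d=2$ and $I=\pm I_*$, where $I_*\approx[-0.436,\,2.899]$.

## 1. Introduction

Fix $d\ge2$. Let $\mathcal H$ be the space of real spherical harmonics of degree $\ell$ on $S^d$. Put $N=\dim\mathcal H\asymp\ell^{d-1}$ and $\lambda=\ell(\ell+d-1)$. Write $\operatorname{av}$ for the average over the sphere, and give $\mathcal H$ the norm $\|h\|^2=N\operatorname{av}h^2$. The standard Gaussian vector $f=f_\ell$ of $\mathcal H$ is the unit-variance random spherical harmonic.

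For a closed interval $I\subseteq\mathbb R$ with endpoints $-\infty\le u<v\le\infty$, let $\chi_\ell(I)=\chi(f^{-1}(I))$. For a function $F$ on $[-\infty,\infty]$ put
$$F(I)=F(u)-(-1)^dF(v),$$
and use the same convention in each variable of a kernel. Let $\phi,\Phi$ be the standard normal density and distribution function, and $H_q$ the Hermite polynomials. Define
$$A(u)=uH_d(u)\phi(u),\qquad B(u)=(u^5-6u^3-u)\phi(u),\qquad \Lambda(u)=u\phi(u),$$
$$\alpha_\ell=\frac{|S^d|\,\lambda^{d/2}}{(2\pi d)^{d/2}\sqrt{2N}}\asymp\ell^{(d+1)/2}.$$

### Previous results

For $d=2$, Cammarota, Marinucci and Wigman [CMW] proved
$$\operatorname{Cov}(\chi_\ell(I),\chi_\ell(J))=\tfrac14\ell^3A(I)A(J)+O(\ell^{5/2}).$$
For half-lines, Cammarota and Marinucci [CM] showed that the second Wiener chaos approximates the centred Euler characteristic with mean square error $O(\ell^2\log\ell)$. When $A(I)\neq0$, this gives a central limit theorem with Wasserstein rate $O(\sqrt{\log\ell/\ell})$.

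These results give neither the order of the variance nor the limit law when $A(I)=0$, for example at the levels $0$ and $\pm1$. The survey [V] lists level $0$ as open. For the related counts of critical points, extrema and saddles, Cammarota and Wigman [CW] obtained variances $c\,\ell^2\log\ell+O(\ell^2)$ when the leading term vanishes.

For $d\ge3$ the excursion volume is treated in [MR, R], but I know of no corresponding result for the Euler characteristic. For Euclidean fields see [EL, DST].

### New results

A subscript $+$ or $-$ refers to $\ell\to\infty$ through even or odd values, respectively.

**Theorem 1 (covariance).** There are continuous positive semidefinite kernels $\Sigma_\pm$ on $[-\infty,\infty]^2$, depending on $d$ and vanishing when an argument is infinite, such that the following hold uniformly in $I,J$. If $d\ge3$,
$$\operatorname{Cov}(\chi_\ell(I),\chi_\ell(J))=\alpha_\ell^2A(I)A(J)+\ell^d\,\Sigma_\pm(I,J)+o(\ell^d).$$
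If $d=2$, then with an absolute constant $c_0$,
$$\begin{aligned}\operatorname{Cov}(\chi_\ell(I),\chi_\ell(J))={}&\frac{\ell^2(\ell+1)^2}{4\ell+2}A(I)A(J)+\frac{\ell^2(\log\ell+c_0)}{16\pi^2}B(I)B(J)\\&+\ell^2\Big[\frac{B(I)\Lambda(J)+\Lambda(I)B(J)}{\pi^2}+\frac{16\Lambda(I)\Lambda(J)}{3\pi^2}+\Sigma_\pm(I,J)\Big]+o(\ell^2).\end{aligned}$$
Moreover, let $d\ge2$, let $\beta$ be a finitely supported signed measure on $\mathbb R$, and let $\check\beta$ be its reflection in $0$. Then
$$\iint\Sigma_+\,d\beta\,d\beta=0\iff\beta=0,\qquad\iint\Sigma_-\,d\beta\,d\beta=0\iff\beta=(-1)^d\check\beta.\tag{1}$$

The kernels $\Sigma_\pm$ are given by the series (13) below. Next put $Z_\ell=(\|f\|^2-N)/\sqrt{2N}$ and $T_\ell=\operatorname{av}H_4(f)$, and define the residual
$$\mathcal E_\ell(I)=\ell^{-d/2}\Big(\chi_\ell(I)-\mathbb E\chi_\ell(I)-\alpha_\ell A(I)Z_\ell-\mathbf 1_{d=2}\,\tfrac{\lambda}{24}B(I)T_\ell\Big).$$
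Take three independent objects: a standard normal variable $\mathcal N$, a centred Gaussian process $\mathcal G_\pm$ with covariance $\Sigma_\pm$, and a white noise $W$ on $S^2$ with its uniform probability measure. Let $\mathcal R$ be the double Wiener–Itô integral
$$\mathcal R=\iint\sqrt{1-(x\cdot y)^2}\;W(dx)W(dy).$$

**Theorem 2 (joint limit).** The residual $\mathcal E_\ell(I)$ is bounded in $L^2$. In the sense of finite-dimensional distributions,
$$(Z_\ell,\mathcal E_\ell)\Rightarrow(\mathcal N,\mathcal G_\pm)\qquad(d\ge3),$$
$$\Big(Z_\ell,\ \frac{T_\ell}{\sqrt{\operatorname{Var}T_\ell}},\ \mathcal E_\ell\Big)\Rightarrow\Big(W(1),\ \mathcal N,\ \mathcal G_\pm+\frac2\pi\Lambda\,\mathcal R\Big)\qquad(d=2).$$

Let $s_*\approx0.8102$ be the unique root in $(0,1)$ of
$$(1-s)s^5e^{s+6/s}=36(s+6),\tag{2}$$
and let $I_*=\big[-\sqrt{1-s_*},\ \sqrt{1+6/s_*}\,\big]$.

**Theorem 3 (classification).** Fix $I\ne\mathbb R$, and let $\tilde\chi_\ell$ denote $\chi_\ell(I)$ standardised to mean $0$ and variance $1$.

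1. If $A(I)\ne0$, then $\operatorname{Var}\chi_\ell(I)\sim\alpha_\ell^2A(I)^2$, and the Wasserstein distance satisfies $d_W(\tilde\chi_\ell,\mathcal N)=O(\ell^{-1/2})$.
2. If $d=2$ and $A(I)=0\ne B(I)$, then $\operatorname{Var}\chi_\ell(I)\sim B(I)^2\ell^2\log\ell/(16\pi^2)$ and $\tilde\chi_\ell\Rightarrow\mathcal N$.
3. If $d$ is even, $\ell$ is odd and $I=\pm[0,\infty)$, then $\chi_\ell(I)=1$ almost surely.
4. In all other cases, $\ell^{-d}\operatorname{Var}\chi_\ell(I)$ has a finite positive limit along the given parity, and $\tilde\chi_\ell$ converges in law along that parity. The limit is non-Gaussian if and only if $d=2$ and $I=\pm I_*$.

For example, on $S^2$ the variance of $\chi\{f\ge\pm1\}$ is asymptotic to $\frac{9}{8\pi^3e}\ell^2\log\ell$. For even $\ell$, the variable $\chi\{f\ge0\}$ is asymptotically normal with variance of exact order $\ell^2$.

**Sources of the method.** We read off all chaos kernels from the mean Euler characteristic of a shifted field, computed as in [AT, Ch]. Integration by parts in low chaoses is surveyed in [V]. The leading variances and central limit theorems for $\operatorname{av}H_q(f)$ are known [MW, MR, R]. The spectral criterion in Step 1 of Section 6 follows [G]. Section 5 is analogous to the non-central limit theorem for toral nodal lengths [MPRW], and $W$ is a spherical counterpart of the white noise on lines in [GPS].

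## 2. Preliminaries

Replace $S^d$ by the sphere $M$ of radius $\sqrt\lambda$. It has curvature $\kappa=1/\lambda$ and volume $V=|S^d|\lambda^{d/2}$, and $\Delta h=-h$ for $h\in\mathcal H$. Throughout, $\ell$ is large, and constants $C$ do not depend on $\ell$ or on the levels.

In local statements we also allow $\ell=\infty$. Then $M=\mathbb R^d$, $\kappa=0$, and $f$ is Berry's random wave, with covariance $\int e^{i\xi\cdot(x-y)}\sigma(d\xi)$ for $\sigma$ the uniform probability measure on $S^{d-1}$. In that case $\mathcal H$ is the Cameron–Martin space of $f$.

### Wiener chaos

Every $F\in L^2$ is an orthogonal sum of terms $F[q]=\mathcal I_q(k_q)$, where $k_q\in\mathcal H^{\otimes q}$ is symmetric and $\mathbb EF[q]^2=q!\|k_q\|^2$. If $P(h)=\langle k,h^{\otimes q}\rangle$ with $k$ symmetric, write $:\!P\!:\ =\mathcal I_q(k)$. For example, $:\!h(x)^q\!:\ =H_q(f(x))$. The Cameron–Martin formula gives
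$$\mathbb EF(f+h)=\sum_q\langle k_q,h^{\otimes q}\rangle.\tag{3}$$

View $k$ as an operator $k_{(r)}:\mathcal H^{\otimes r}\to\mathcal H^{\otimes(q-r)}$. Its contractions satisfy $\|k\otimes_rk\|\le\|k_{(r)}\|_{\rm op}\|k\|$. The theorems of Nualart–Peccati and Peccati–Tudor [NP2, Theorems 5.2.7, 6.2.3] therefore give the following criterion. A finite family of multiple integrals of fixed orders with convergent covariances converges jointly to a Gaussian vector, provided each kernel satisfies
$$\|k_{(r)}\|_{\rm op}\to0\qquad(1\le r<q).\tag{4}$$
If $k$ is rotation invariant, then $k_{(1)}^*k_{(1)}$ is scalar by Schur's lemma. Hence
$$\|k_{(1)}\|_{\rm op}=\|k_{(q-1)}\|_{\rm op}=\|k\|/\sqrt N.\tag{5}$$

### The covariance function

Let $\theta$ be the angle between $x,y\in M$, and put $\rho(x,y)=(1+\ell\sin\theta)^{-(d-1)/2}$.

**Lemma 4.** Every fixed covariant derivative of $\Gamma(x,y)=\mathbb Ef(x)f(y)$ is $O(\rho(x,y))$. In normal coordinates, $\Gamma$ converges to Berry's covariance locally uniformly with all derivatives.

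*Proof.* We have $\Gamma=G_\ell(\cos\theta)$, where $G_\ell$ is the Jacobi polynomial with both parameters $d/2-1$, normalised by $G_\ell(1)=1$. The differentiation formula and the standard bound for Jacobi polynomials [Sz, (4.21.7), Theorem 7.32.2] give
$$|G_\ell^{(k)}(\cos\theta)|\le C_k\ell^{2k}(1+\ell\sin\theta)^{-k}\rho .$$
On the unit sphere, an $n$-th derivative of $G_\ell(x\cdot y)$ is a sum of terms, each equal to $G_\ell^{(k)}$ times $k\le n$ derivatives of $x\cdot y$ of total order $n$. At least $(2k-n)_+$ of these factors have order one and are therefore $O(\sin\theta)$. So each term is $O(\ell^n\rho)$, and rescaling gives the first claim. The second follows from the Mehler–Heine formula [Sz, Theorem 8.1.1] and Arzelà–Ascoli. ∎

We also use Adams' formula [Ad] for Legendre polynomials. Let $a_n=4^{-n}\binom{2n}n$, so that $a_n^2=\frac1{\pi(n+1)}+O((n+1)^{-2})$. Then
$$\omega_k:=\frac12\int_{-1}^1P_\ell^2P_{2k}=\frac{a_k^2\,a_{\ell-k}}{(2\ell+2k+1)\,a_{\ell+k}}\qquad(0\le k\le\ell).\tag{6}$$

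### Signed counts of critical points

By Bulinskaya's lemma, $f$ is almost surely Morse and any fixed level is almost surely regular. For $u\in[-\infty,\infty]$ and $U\subseteq M$ put
$$X_u(U)=\sum_{x\in U:\ \nabla f(x)=0}\operatorname{sgn}\det(-\nabla^2f(x))\,\mathbf 1_{f(x)\ge u},\qquad X_u=X_u(M).$$
Morse theory gives $\chi\{f\ge u\}=X_u$ and $\chi\{f\le v\}=(-1)^d(\chi(S^d)-X_v)$. By additivity,
$$\chi_\ell(I)=X_u-(-1)^dX_v.\tag{7}$$

We use the weighted Kac–Rice formula [AW, Theorems 6.2–6.4] for $n=1,2$. Suppose that the gradients of a smooth Gaussian field at $n$ distinct points are jointly non-degenerate. Then the expected weighted number of ordered $n$-tuples of distinct critical points is the integral of
$$p_{\rm gradients}(0)\ \mathbb E\Big[\text{weight}\cdot\prod_{i\le n}|\det\text{Hessian}(x_i)|\ \Big|\ \text{gradients}=0\Big].$$

Write $\nabla^2f=-\frac fd\mathrm{Id}+Y$, with $Y$ traceless. At a fixed point, $f$, $\nabla f$ and $Y$ are independent by $O(d)$-invariance, and $\nabla f$ has covariance $\mathrm{Id}/d$. For $h\in\mathcal H$ and $w=|\nabla h|^2$, Bochner's formula reads
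$$|\nabla^2h|^2=\tfrac12\Delta w+(1-(d-1)\kappa)w.\tag{8}$$
It gives $\mathbb E|Y|^2=(d-1)(1/d-\kappa)$. By invariance,
$$\mathbb EY_{ij}Y_{kl}=\frac{1-d\kappa}{d(d+2)}(\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}+\delta_{ij}\delta_{kl})-\frac{1-d\kappa}{d^2}\delta_{ij}\delta_{kl}.\tag{9}$$

**Lemma 5.** There are $\delta>0$ and $\ell_0$ such that, for a ball $\mathcal B\subset M$ of radius $\delta$, the function $(\ell,u)\mapsto\mathbb EX_u(\mathcal B)^2$ is finite and continuous on the compact space
$$\mathcal K=\{\ell_0,\ell_0+1,\dots,\infty\}\times[-\infty,\infty].$$

*Proof.* Work in normal coordinates, with coordinate derivatives $\partial$. For $y=x+re$ with $|e|=1$, put
$$\zeta=\Big(\partial f(x),\frac{\partial f(y)-\partial f(x)}r\Big)=\Big(\partial f(x),\int_0^1\partial^2f(x+tre)e\,dt\Big).$$
For $\ell=\infty$ and $r=0$, the vector $(f(x),\zeta)$ is non-degenerate, because $Ye$ is non-degenerate by (9). By Lemma 4, for small $\delta$ and large $\ell_0$, both $(f(x),\zeta)$ and $(f(y),\zeta)$ are uniformly non-degenerate for $x,y\in\mathcal B$.

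The contribution of pairs of distinct points to $\mathbb EX_u(\mathcal B)^2$ is
$$\iint_{\mathcal B^2}r^{-d}p_\zeta(0)\,\mathbb E\big[\det\partial^2f(x)\det\partial^2f(y)\,\mathbf 1_{f(x),f(y)\ge u}\mid\zeta=0\big]\,dx\,dy.$$
If $\zeta=0$, then $\partial^2f(x)e$ and $\partial^2f(y)e$ are $O(r\|f\|_{C^3(\mathcal B)})$. The product of determinants is then $O(r^2\|f\|_{C^3(\mathcal B)}^{2d})$. By Gaussian regression and Jensen's inequality, conditioning on $\zeta=0$ does not increase the moments of this norm. The unconditional moments are bounded by Lemma 4 and Sobolev embedding.

Thus the integrand, even with absolute values inside the expectation, is at most $Cr^{2-d}$, which is integrable. For fixed $x\neq y$ the integrand is continuous on $\mathcal K$: the conditional covariances converge, and the conditional laws of $f(x)$ and $f(y)$ have no atoms. Dominated convergence applies. The diagonal contribution is a one-point Kac–Rice integral with bounded integrand, and it is continuous for the same reasons. ∎

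If $\mathcal B_z$ is the ball of radius $\delta$ about $z$, then $X_u=|\mathcal B|^{-1}\int_MX_u(\mathcal B_z)\,dz$. In particular, $X_u\in L^2$.

## 3. The chaos expansion

Let $\mathcal J=\mathbb R\oplus\mathbb R^d\oplus\operatorname{Sym}^2\mathbb R^d$, and let $j_xh=(h,\nabla h,\nabla^2h)(x)\in\mathcal J$, computed in an orthonormal frame. For a function $g$ of one variable and $(s,p,S)\in\mathcal J$, define
$$\Pi_S(z)=e^{d\kappa\,\partial_z^2/2}\det(z\,\mathrm{Id}-d\cdot S),\qquad\Psi_g(s,p,S)=(2\pi d)^{-d/2}e^{-d|p|^2/2}\,\Pi_S(\partial_s)g(s).$$
Here $\Pi_S$ is a polynomial. The function $\Psi_g$ is $O(d)$-invariant, so the choice of frame will not matter. Let $g_u(s)=\Phi(s-u)$.

**Proposition 6.** If $U$ is a ball or the whole sphere, then for $h\in\mathcal H$,
$$\mathbb E\,X_u(U)(f+h)=\int_U\Psi_{g_u}(j_xh)\,dx.$$

*Proof.* With $j_xh=(s,p,S)$, the Kac–Rice density at $x$ is
$$(2\pi d)^{-d/2}e^{-d|p|^2/2}\,\mathbb E\big[\det(f\,\mathrm{Id}-d\cdot S-d\cdot Y)\,\mathbf 1_{f+s\ge u}\big].$$
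Averaging a polynomial over the Gaussian shift $d\cdot Y$ applies the operator $\exp\big(\frac{d^2}2\sum\mathbb E[Y_{ij}Y_{kl}]\partial_{ij}\partial_{kl}\big)$, where $\partial_{ij}$ differentiates in the $(i,j)$ entry. Since $\partial_{ij}\partial_{kl}\det$ is antisymmetric in $j,l$, the first term of (9) contributes nothing. So the average of the determinant over $Y$ is
$$e^{-(1-d\kappa)\partial_z^2/2}\det(z\,\mathrm{Id}-d\cdot S)\big|_{z=f}=(e^{-\partial_z^2/2}\Pi_S)(f).$$
Finally, $e^{-\partial_z^2/2}z^k=H_k(z)$ and $\mathbb E[H_k(f)\mathbf 1_{f+s\ge u}]=g_u^{(k)}(s)$. ∎

Let $\Psi^{(q)}_{g_u}(z)=\langle\psi_q^u,z^{\otimes q}\rangle$ be the degree-$q$ Taylor term of $\Psi_{g_u}$, with $\psi_q^u$ symmetric. The tensor $\psi^u_q$ is polynomial in $\kappa$, with coefficients continuous in $u\in[-\infty,\infty]$. By (3),
$$X_u(U)[q]=\int_U:\!\Psi^{(q)}_{g_u}(j_xh)\!:dx.\tag{10}$$
The covariance of two such integrands is
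$$c_q^{u,v}(x,y)=q!\,\big\langle\psi_q^u,(j_xj_y^*)^{\otimes q}\psi_q^v\big\rangle,\qquad j_xj_y^*=\mathbb E[j_xf\otimes j_yf].$$

Since $g_u(s)=\mathbb E[\mathbf 1_{\mathcal N\ge u}e^{s\mathcal N-s^2/2}]$, the function $\Psi_{g_u}$ is entire and satisfies $|\Psi_{g_u}(z)|\le Ce^{C|z|^2}$. Cauchy's estimates on the polydisc of radius $\sqrt q$ give $q!\|\psi_q^u\|^2\le C^q$ for $q\ge1$. By Lemma 4,
$$|c_q^{u,v}(x,y)|\le(C\rho(x,y))^q,\tag{11}$$
with $C$ independent of $q$.

**Proposition 7.** The following hold uniformly in $u$.

(a) $X_u[1]=0$ and $X_u[2]=\alpha_\ell\,(A(u)+O(\ell^{-2}))\,Z_\ell$.

(b) $X_u[3]=\tau(u,\kappa)\int_MH_3(f)$, where $\tau$ is polynomial in $\kappa$ with coefficients continuous on $[-\infty,\infty]$.

(c) If $d=2$ and $U_\ell=\frac\lambda{2\ell}:\!\operatorname{av}(h^4-|\nabla h|^4)\!:$, then
$$X_u[4]=\tfrac\lambda{24}\big(B(u)+2\kappa H_3(u)\phi(u)\big)T_\ell+\ell\,\Lambda(u)U_\ell .$$

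*Proof.* (a) The functional $X_u$ is rotation invariant and $\mathcal H$ is irreducible. So $X_u[1]=0$ and $X_u[2]$ is a multiple of $Z_\ell$. Let $m(u)=\mathbb EX_u=V\Psi_{g_u}(0)$. Differentiating $\mathbb EX_u(tf)=m(u/t)$ at $t=1$ gives $\mathbb E[X_u(\|f\|^2-N)]=-um'(u)$. Since $g_u^{(k+1)}(0)=H_k(u)\phi(u)$, this equals $V(2\pi d)^{-d/2}(A(u)+O(\kappa))$.

(b) Write $S=\nabla^2h$ and $w=|\nabla h|^2$, and let $\equiv$ denote equality of integrals over $M$. As $\operatorname{tr}S=-h$, the cubic term of $\Psi_{g_u}$ is a combination of $h^3$, $hw$, $h|S|^2$ and $\operatorname{tr}S^3$. Integration by parts and (8) give
$$hw\equiv\tfrac12h^3,\qquad S(\nabla h,\nabla h)\equiv\tfrac12hw,\qquad h|S|^2\equiv(\tfrac12-(d-1)\kappa)hw.$$
Using also the commutation rule $S_{jk;i}=S_{ki;j}+\kappa(\delta_{ki}h_j-\delta_{kj}h_i)$, we get
$$\operatorname{tr}S^3\equiv-\tfrac12h|S|^2+\kappa hw+(1-(d-2)\kappa)S(\nabla h,\nabla h).$$
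So all four integrals are multiples of $\int h^3$, with coefficients polynomial in $\kappa$. Now apply (10).

(c) For $d=2$,
$$4\pi\Psi_g(jh)=e^{-w}\big[g''(h)+2hg'(h)+(4\det S+2\kappa)g(h)\big].$$
The function $g=1$ corresponds to the constant $X_{-\infty}=2$, so we may replace $g_u$ by $g_u-g_u(0)$. With $b_k=H_{k-1}(u)\phi(u)$, the quartic term is then
$$\Big(\frac{b_6}{24}+\frac{b_4}3+\frac{\kappa b_4}{12}\Big)h^4-\Big(\frac{b_4}2+2b_2\Big)h^2w+\frac{b_2}2w^2+b_2\,(2h^2\det S-\kappa h^2w).$$
By (8), $4\det S=2h^2-\Delta w-2(1-\kappa)w$. Also $h^2\Delta w\equiv2w^2-2h^2w$. So the last bracket is $\equiv h^4-w^2$. Since $h^2w\equiv h^4/3$, the quartic term is
$$\equiv\tfrac1{24}(b_6+4b_4-4b_2+2\kappa b_4)\,h^4+\tfrac12b_2(h^4-w^2).$$
Finally, $b_6+4b_4-4b_2=B(u)$, $b_2=\Lambda(u)$ and $V=4\pi\lambda$. ∎

## 4. The chaoses that produce $\mathcal G_\pm$

Let $\mathcal Q=\{3,4,5,\dots\}$, with $4$ removed when $d=2$.

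**Proposition 8.** (a) For each $q\in\mathcal Q$ there is a continuous positive semidefinite kernel $\gamma_q$ such that, uniformly in $u,v$,
$$V^{-1}\operatorname{Cov}(X_u[q],X_v[q])=(1+(-1)^{q\ell})\gamma_q(u,v)+o(1).$$
If $q(d-1)>2d$, and in particular if $q\ge5$, it is given by the absolutely convergent integral
$$\gamma_q(u,v)=\int_{\mathbb R^d}c_q^{u,v}(x,0)\,dx\qquad(\ell=\infty).\tag{12}$$

(b) For $q\in\mathcal Q$, the kernel of $V^{-1/2}X_u[q]$ satisfies (4).

(c) As $Q\to\infty$, $\ \sup_{\ell_0\le\ell<\infty}\sup_uV^{-1}\sum_{q>Q}\mathbb EX_u[q]^2\to0$.

*Proof.* First let $q(d-1)>2d$. By homogeneity, the normalised covariance in (a) is $\int_Mc_q^{u,v}(x,o)\,dx$ for any $o\in M$. The antipodal map is an isometry acting on $\mathcal H$ by $(-1)^\ell$, so $c_q^{u,v}(-x,o)=(-1)^{q\ell}c_q^{u,v}(x,o)$. On the hemisphere about $o$, in normal coordinates, (11) gives the integrable majorant $C_q(1+|x|)^{-q(d-1)/2}$. Lemma 4 and dominated convergence prove (a).

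For (b), define $J_r:\mathcal H^{\otimes r}\to L^2(M;\mathcal J^{\otimes r})$ by $(J_r\eta)(x)=j_x^{\otimes r}\eta$. The operator $J_rJ_r^*$ has integral kernel $(j_xj_y^*)^{\otimes r}$. Schur's test gives
$$\|J_r\|^2\le C_r\int_M\rho(x,o)^r\,dx\le C_r\ell^{e_r}\log\ell,\qquad e_r=\big(d-\tfrac{r(d-1)}2\big)_+.$$
By (10), the kernel $k$ of $V^{-1/2}X_u[q]$ satisfies
$$\|k_{(r)}\|_{\rm op}\le V^{-1/2}\|\psi_q^u\|\,\|J_r\|\,\|J_{q-r}\|.$$
This tends to zero because $e_r+e_{q-r}<d$.

The only remaining cases are $q=3$ with $d=2,3$. By Proposition 7(b), the normalised covariance is $6\tau(u,\kappa)\tau(v,\kappa)\,V\operatorname{av}\Gamma(\cdot,o)^3$. The average vanishes for odd $\ell$. For even $\ell$ and $d=2$, it is $\omega_{\ell/2}\sim2/(\sqrt3\pi\ell^2)$. For even $\ell$ and $d=3$, it is $(\ell+1)^{-3}$ by the Clebsch–Gordan rule, because $(\ell+1)G_\ell$ is an irreducible character of $SU(2)$. This proves (a), and (5) proves (b).

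For (c), write $F[{>}Q]=\sum_{q>Q}F[q]$. By (10) and Lemma 4, each $\mathbb EX_u(\mathcal B)[q]^2$ is continuous on $\mathcal K$. By Lemma 5, so is their sum. Dini's theorem gives
$$\epsilon_Q:=\sup_{\mathcal K}\mathbb EX_u(\mathcal B)[{>}Q]^2\to0.$$
Now
$$\mathbb EX_u[{>}Q]^2=|\mathcal B|^{-2}\iint_{M^2}\mathbb E\big[X_u(\mathcal B_z)[{>}Q]\,X_u(\mathcal B_{z'})[{>}Q]\big]\,dz\,dz'.$$
On $\mathcal B_z\times\mathcal B_{z'}$ we have $\rho\le C\rho(z,z')$. Fix a sufficiently small constant $\rho_0>0$.

The pairs with $\rho(z,z')>\rho_0$ have measure $O(V)$, and there the integrand is at most $\epsilon_Q$. For the other pairs and $Q\ge5$, summing (11) bounds the integrand by $C2^{-Q}\rho(z,z')^5$. Since $\iint\rho^5=O(V)$, the total is $O(V(\epsilon_Q+2^{-Q}))$. ∎

Define
$$\Sigma_\pm=|S^d|\sum_{q\in\mathcal Q}(1+(\pm1)^q)\,\gamma_q.\tag{13}$$
By Proposition 8 and Cauchy–Schwarz, this series converges uniformly, and
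$$\sum_{q\in\mathcal Q}\operatorname{Cov}(X_u[q],X_v[q])=\ell^d\Sigma_\pm(u,v)+o(\ell^d)\tag{14}$$
uniformly in $u,v$. The kernels vanish at infinite arguments because $X_{\pm\infty}$ are constants.

## 5. The fourth chaos on $S^2$

In this section $d=2$, so $N=2\ell+1$.

**Step 1: diagonalisation.** Let $L_1,L_2,L_3$ be the infinitesimal rotations about the coordinate axes, acting on $\mathcal H$ and divided by $\sqrt\lambda$. They are antisymmetric and satisfy
$$\|L_i\|\le1,\qquad\|[L_i,L_j]\|=O(1/\ell),\qquad\sum_iL_i^2=-1,\qquad\sum_i(L_ih)^2=|\nabla h|^2.$$
By the Clebsch–Gordan rule, $\operatorname{Sym}^2\mathcal H=\bigoplus_{k=0}^\ell\mathcal V_k$, where $\mathcal V_k$ is irreducible of dimension $4k+1$. Put $\Omega=\sum_iL_i\otimes L_i$. The Casimir operator $\sum_i(L_i\otimes1+1\otimes L_i)^2=2\Omega-2$ equals $-2k(2k+1)/\lambda$ on $\mathcal V_k$. So $\Omega$ acts on $\mathcal V_k$ by
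$$t_k=1-k(2k+1)/\lambda\in[-1,1].$$

Let $\mu:\operatorname{Sym}^2\mathcal H\to L^2(M,\operatorname{av})$ be the multiplication map, and let $K=\mu^*\mu$. The operator $\mu\mu^*$ has kernel $P_\ell(\cos\theta)^2$. By the Funk–Hecke formula, $K$ acts on $\mathcal V_k$ by the number $\omega_k$ in (6). Since $\mu(h^{\otimes2})=h^2$ and $\mu(\Omega h^{\otimes 2})=|\nabla h|^2$,
$$T_\ell=\ :\!\langle h^{\otimes2},Kh^{\otimes2}\rangle\!:,\qquad U_\ell=\frac\lambda{2\ell}:\!\langle h^{\otimes2},(1-\Omega^2)Kh^{\otimes2}\rangle\!:.\tag{15}$$
As a $4$-tensor, $K$ is the fully symmetric form $\operatorname{av}(h_1h_2h_3h_4)$.

**Step 2: the variable $T_\ell$.** We have $\operatorname{Var}T_\ell=24\sum_k(4k+1)\omega_k^2$. By (6), up to a factor $1+O(1/\ell)$, the quantity $\ell^2(4k+1)\omega_k^2$ equals
$$\frac{(4k+1)a_k^4}{4(1-(k/\ell)^2)}\quad(k\le\ell/2),\qquad\qquad\frac{a_j^2}{\pi(1-j/\ell)(2-j/\ell)}\quad(j=\ell-k<\ell/2).$$
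If $y_k=y/(k+1)+O((k+1)^{-2})$ and $\varphi\in C^1[0,\frac12]$, then
$$\sum_{k\le\ell/2}y_k\varphi(k/\ell)=y\varphi(0)\log\ell+\text{const}+o(1).$$
Indeed, after subtracting $\varphi(0)$ from $\varphi$, the sum converges to $y\int_0^{1/2}(\varphi(t)-\varphi(0))\,dt/t$. Our two ranges give the logarithmic coefficients $1/\pi^2$ and $1/(2\pi^2)$. Hence, for some constant $c_0$,
$$\ell^2\operatorname{Var}T_\ell=\frac{36}{\pi^2}(\log\ell+c_0)+o(1).\tag{16}$$
Since $|P_{2k}|\le1$, we have $\|K\|_{\rm op}=\omega_0=1/N=o(\sqrt{\operatorname{Var}T_\ell})$. Together with (5), this shows that the kernel of $T_\ell/\sqrt{\operatorname{Var}T_\ell}$ satisfies (4).

**Step 3: the variable $U_\ell$.** Put $\eta_k=\pi\lambda\sqrt{1-t_k^2}\,\omega_k$. We have
$$\lambda^2(1-t_k^2)=k(2k+1)(2\ell^2-2k^2+2\ell-k).$$
So (6) shows that $\eta_k$ is uniformly bounded and that $\eta_k\to1$ as $\min(k,\ell-k)\to\infty$. By (15),
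$$\operatorname{Cov}(\ell T_\ell,U_\ell)=12\lambda\operatorname{tr}\big((1-\Omega^2)K^2\big)=\frac{12}{\pi^2\lambda}\sum_k(4k+1)\eta_k^2\to\frac{24}{\pi^2}.\tag{17}$$

For a bounded function $\varphi$ on $[-1,1]$, define
$$R_\ell(\varphi)=\frac1{2N}:\!\langle h^{\otimes2},\varphi(\Omega)h^{\otimes2}\rangle\!:.$$
Symmetrisation does not increase tensor norms, and $\dim\operatorname{Sym}^2\mathcal H\le N^2$. Therefore
$$\|R_\ell(\varphi)\|_{L^2}\le\sqrt6\,\max_k|\varphi(t_k)|.\tag{18}$$
When $\min(k,\ell-k)$ stays bounded, $1-t_k^2\to0$. Hence $\max_k|\eta_k-1|\sqrt{1-t_k^2}\to0$, and (15) and (18) give
$$U_\ell=\tfrac2\pi R_\ell\big(\sqrt{1-t^2}\big)+o_{L^2}(1).\tag{19}$$

**Step 4: the limit of $R_\ell$.** For a word $\mathbf a\in\{1,2,3\}^n$, let $L_{\mathbf a}$ be the corresponding product of the $L_i$. Let $x^{\mathbf a}$ be the corresponding product of coordinates on the unit sphere $S^2$. We claim that
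$$N^{-1}\operatorname{tr}L_{\mathbf a}\to i^n\operatorname{av}x^{\mathbf a}.\tag{20}$$
Reordering the factors changes the left side by $O(1/\ell)$. By polarisation, it suffices to treat $(e\cdot L)^n$ for a unit vector $e\in\mathbb R^3$. The eigenvalues of $e\cdot L$ are $im/\sqrt\lambda$ for $|m|\le\ell$, while $e\cdot x$ is uniform on $[-1,1]$. This proves (20).

For words of even length, let $y_{\mathbf a}$ be the symmetric part of $L_{\mathbf a}/\sqrt{2N}$, and let $F_{\mathbf a}=\mathcal I_2(y_{\mathbf a})$. Thus $F_\emptyset=Z_\ell$. These kernels satisfy (4), since $\|y_{\mathbf a}\|_{\rm op}\le(2N)^{-1/2}$. The transpose of $L_{\mathbf a}$ corresponds to the reversed word, so (20) gives
$$\mathbb EF_{\mathbf a}F_{\mathbf b}\to i^{|\mathbf a|+|\mathbf b|}\operatorname{av}(x^{\mathbf a}x^{\mathbf b}).$$
Hence $F_{\mathbf a}\Rightarrow(-1)^{|\mathbf a|/2}W(x^{\mathbf a})$ jointly.

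The product formula gives
$$F_{\mathbf a}^2-\mathbb EF_{\mathbf a}^2=\ :\!\langle h,y_{\mathbf a}h\rangle^2\!:+\,4\,\mathcal I_2(y_{\mathbf a}^2),$$
and the last term is $O_{L^2}(N^{-1/2})$. Also $\langle h^{\otimes2},\Omega^nh^{\otimes2}\rangle=\sum_{|\mathbf a|=n}\langle h,L_{\mathbf a}h\rangle^2$. So for even $n$,
$$R_\ell(t^n)=\sum_{|\mathbf a|=n}(F_{\mathbf a}^2-\mathbb EF_{\mathbf a}^2)+o_{L^2}(1)\ \Rightarrow\ \iint(x\cdot y)^n\,W(dx)W(dy),\tag{21}$$
jointly in $n$.

Approximate $\sqrt{1-t^2}$ uniformly by even polynomials. Then (18), (19) and (21) give $U_\ell\Rightarrow\frac2\pi\mathcal R$. Second moments converge by hypercontractivity. As $\operatorname{Var}\mathcal R=2\cdot\frac23$, we obtain
$$\operatorname{Var}U_\ell\to\frac{16}{3\pi^2}.\tag{22}$$

## 6. Strict positivity

Here $\ell=\infty$ and $\kappa=0$. Let $g$ be a finite real linear combination of the functions $g_u$, $u\in[-\infty,\infty]$. Define $\psi_q^g$, $c_q^{g,g}$ and $\gamma_q(g,g)$ by linearity.

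**Proposition 9.** If $\gamma_q(g,g)=0$ for all $q\ge5$, then $g$ is constant.

*Proof.* **Step 1: vanishing on resonances.** Fix $q\ge5$. For $\xi\in S^{d-1}$ let $j(\xi)=(1,i\xi,-\xi\otimes\xi)$ be the jet of $e^{i\xi\cdot x}$ at $0$. With the pairing extended bilinearly, put
$$p_q(\xi_1,\dots,\xi_q)=\langle\psi_q^g,j(\xi_1)\otimes\dots\otimes j(\xi_q)\rangle.$$
Then
$$c_q^{g,g}(x,0)=q!\int|p_q|^2e^{ix\cdot(\xi_1+\dots+\xi_q)}\,d\sigma^{\otimes q}.$$
Let $\nu$ be the image of $|p_q|^2\sigma^{\otimes q}$ under the sum map. Its Fourier transform is integrable, so $\nu$ has a continuous density. By (12), this density vanishes at $0$.

Suppose that $\sum\xi_i=0$ and that the $\xi_i$ are not all collinear. The sum map is a submersion at this point. If $p_q$ were nonzero there, the ball of radius $\epsilon$ about $0$ would have $\nu$-measure at least $c\epsilon^d$, a contradiction. A collinear tuple with sum zero is a limit of non-collinear ones, obtained by rotating one antipodal pair. Thus $p_q=0$ whenever $\sum\xi_i=0$.

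**Step 2: periodic waves.** Choose a basis of unit vectors $e_1,\dots,e_d$ with $|e_1+e_2|=1$. Put $\theta_j=e_j\cdot x$, and let $\mathbb T$ be the flat torus obtained by taking each $\theta_j$ modulo $2\pi$. For $h$ in the span of $\cos\theta_1,\dots,\cos\theta_d$ and $\cos(\theta_1+\theta_2)$, put
$$\mathcal M(h)=\int_{\mathbb T}\Psi_g(j_xh)\,dx.$$
All frequencies of $h$ are unit vectors. So the degree-$q$ Taylor term of the entire function $\mathcal M$ is a linear combination of values of $p_q$ at tuples with sum zero. By Step 1, $\mathcal M$ is a polynomial of degree at most $4$.

**Step 3: recovering $g$.** For small $\epsilon>0$ let
$$h_0=(d-1+\epsilon)\cos\theta_1+\sum_{j\ge2}\cos\theta_j+\epsilon\cos(\theta_1+\theta_2),\qquad h_1=\cos\theta_1.$$
At $\epsilon=0$, the function $h_0$ is Morse with critical set $\mathcal C=\{0,\pi\}^d$. These points are critical for every $\epsilon$. So $h_0$ is Morse with critical set $\mathcal C$ for small $\epsilon$.

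With $s_j=\cos\theta_j=\pm1$, its critical values are
$$(d-1)s_1+\sum_{j\ge2}s_j+\epsilon s_1(1+s_2).$$
This is zero only when $s_1=1$ and $s_2=\dots=s_d=-1$. At that point $h_1=1$. Also $\nabla h_1=0$ on $\mathcal C$.

Fix $s\in\mathbb R$, put $h=th_0+sh_1$, and let $t\to\infty$. Then $|\nabla h(x)|\ge ct\operatorname{dist}(x,\mathcal C)$ and $\nabla^2h=O(t)$. The function $g$ and its derivatives are bounded. So the terms of $\Psi_g$ of degree less than $d$ in the Hessian contribute $O(1/t)$ to $\mathcal M(h)$. The remaining term is
$$(d/2\pi)^{d/2}\int_{\mathbb T}e^{-d|\nabla h|^2/2}\det(-\nabla^2h)\,g(h)\,dx.$$
Near $x_c\in\mathcal C$ substitute $x=x_c+y/t$. Then $\nabla h\to\nabla^2h_0(x_c)y$. The value $h$ tends to $s$ if $h_0(x_c)=0$, and to $\pm\infty$ otherwise. By dominated convergence, $x_c$ contributes $\operatorname{sgn}\det(-\nabla^2h_0(x_c))$ times $g(s)$ or $g(\pm\infty)$, respectively. Therefore
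$$\lim_{t\to\infty}\mathcal M(th_0+sh_1)=\pm g(s)+c',$$
where the sign and $c'$ do not depend on $s$.

A polynomial in $t$ with a finite limit is constant, so $\mathcal M(sh_1)=\pm g(s)+c'$. Thus $g$ is a bounded polynomial, and hence constant. ∎

**Proof of (1).** Let $g=\int g_u\,d\beta(u)$, so that $g'=\phi*\beta$. Every term of (13) is positive semidefinite. If $\iint\Sigma_+\,d\beta\,d\beta=0$, Proposition 9 gives $\phi*\beta=0$, so $\beta=0$.

If $\iint\Sigma_-\,d\beta\,d\beta=0$, then $\gamma_q(g,g)=0$ for even $q\ge6$. By the definition of $\Psi$, the even part of $\Psi_g$ is $\Psi_{\tilde g}$, where $\tilde g(s)=\frac12(g(s)+(-1)^dg(-s))$. Since $g_u(-s)=1-g_{-u}(s)$, Proposition 9 applies to $\tilde g$. It gives $\phi*(\beta-(-1)^d\check\beta)=0$, so $\beta=(-1)^d\check\beta$.

Conversely, for odd $\ell$ the antipodal map gives
$$X_u=\chi\{f\le-u\}=(-1)^d(\chi(S^d)-X_{-u}).\tag{23}$$
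So $\int X_u\,d\beta(u)$ is deterministic when $\beta=(-1)^d\check\beta$. ∎

## 7. Proofs of the theorems

**Proof of Theorem 1.** Use (7) and the orthogonality of the chaoses. By Proposition 7(a), the second chaos contributes $\alpha_\ell^2A(I)A(J)+O(\ell^{d-1})$. For $d=2$ we have $\alpha_\ell^2=\lambda^2/(4\ell+2)$. The chaoses in $\mathcal Q$ contribute (14). For $d=2$, Proposition 7(c) together with (16), (17) and (22) gives the terms involving $B$ and $\Lambda$. All errors are uniform in the levels. Statement (1) was proved in Section 6. ∎

**Proof of Theorem 2.** By Proposition 7,
$$\mathcal E_\ell(I)=\ell^{-d/2}\sum_{q\in\mathcal Q}\chi_\ell(I)[q]+\mathbf 1_{d=2}\,\Lambda(I)U_\ell+o_{L^2}(1),$$
which is bounded in $L^2$.

Consider $Z_\ell$ and finitely many variables $\ell^{-d/2}X_u[q]$ with $q\in\mathcal Q$. If $d=2$, add $T_\ell/\sqrt{\operatorname{Var}T_\ell}$ and finitely many $F_{\mathbf a}$. All their kernels satisfy (4), and their covariances converge along each parity. So they converge jointly to a Gaussian vector, in which components from different chaoses are independent.

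By Proposition 8(c), the sum over $\mathcal Q$ is approximated in $L^2$ by finite sums, uniformly in $\ell$. By (18), (19) and (21), $U_\ell$ is approximated in $L^2$, to any accuracy as $\ell\to\infty$, by a fixed polynomial in finitely many $F_{\mathbf a}$. The limits of these approximations converge in $L^2$ to $\mathcal G_\pm$ and $\frac2\pi\mathcal R$, respectively. The theorem follows. ∎

**Proof of Theorem 3.** *Part 1.* The variance asymptotics follow from Theorem 1. By Theorems 1 and 2,
$$\operatorname{sgn}(A(I))\,\tilde\chi_\ell=Z_\ell+b_\ell T_\ell+O_{L^2}(\ell^{-1/2}),$$
where $b_\ell=O(\ell^{1/2})$ if $d=2$ and $b_\ell=0$ otherwise. Let $D$ be the gradient on $\mathcal H$. For a centred polynomial $F$, the Malliavin–Stein bound [NP1, Theorem 3.1] states that
$$d_W(F,\mathcal N)\le\mathbb E\Big|1-\sum_qq^{-1}\langle DF,DF[q]\rangle\Big|.$$
Take $F=Z_\ell+b_\ell T_\ell$. Since $DZ_\ell=\sqrt{2/N}\,f$ and $xH_4'(x)=4H_4(x)+12H_2(x)$, the sum equals
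$$\frac{\|f\|^2}N+\frac34b_\ell\sqrt{\frac2N}\,\big(4T_\ell+12\operatorname{av}H_2(f)\big)+\frac{b_\ell^2}4\|DT_\ell\|^2.$$
The first term is $1+O_{L^2}(N^{-1/2})$. The second is $O_{L^2}(\ell^{-1/2})$, by (16) and $\operatorname{av}H_2(f)=\sqrt{2/N}Z_\ell$. The third is nonnegative with mean $b_\ell^2\operatorname{Var}T_\ell=O(\log\ell/\ell)$. This proves the rate.

*Parts 2 and 3.* Part 2 follows from Theorems 1 and 2 and (16). Part 3 is (23) with $u=0$.

*Part 4.* Let $\beta=\delta_u-(-1)^d\delta_v$, omitting atoms at infinity. Since $I\ne\mathbb R$, we have $\beta\ne0$. If $d$ is odd, $\beta$ is positive and cannot equal $-\check\beta$. If $d$ is even, $\beta=\check\beta$ only when $\beta=\pm\delta_0$. By (1), $\Sigma_\pm(I,I)>0$ outside the case of part 3. For $d\ge3$, Theorems 1 and 2 now finish the proof.

Let $d=2$. We must solve $A(u)=A(v)$ and $B(u)=B(v)$ with $u<v$.

Suppose first that $A(u)=0$. Then $u,v\in\{0,\pm1,\pm\infty\}$. We have $B(\pm1)=\mp6\phi(1)$, while $B$ vanishes at the other three points. Hence $I=\pm[0,\infty)$. Here $\Lambda(I)=0$, so the limit along even $\ell$ is Gaussian with positive variance.

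Suppose now that $A(u)\ne0$. Since $A$ is odd, $u^2\ne v^2$. With $y=u^2-1$,
$$B(u)/A(u)=y-4-6/y,\qquad A(u)^2=(2\pi e)^{-1}(1+y)y^2e^{-y}.$$
Equality of the ratios at $u$ and $v$ is equivalent to $(u^2-1)(v^2-1)=-6$. That is, $\{u^2,v^2\}=\{1-s,\,1+6/s\}$ for some $s\in(0,1)$. Equality of $A^2$ is then exactly (2), and equality of the signs of $A$ means $uv<0$.

The logarithm of the ratio of the two sides of (2) tends to $+\infty$ at $0$ and to $-\infty$ at $1$. Its derivative is
$$\Big(1-\frac1{1-s}\Big)+\Big(\frac5s-\frac6{s^2}\Big)-\frac1{s+6}<0.$$
So (2) has exactly one root in $(0,1)$, and the solutions are precisely $I=\pm I_*$.

For these two intervals $\Lambda(I)\neq0$, because $u<0<v$. Theorem 2 gives
$$\frac{\chi_\ell(I)-\mathbb E\chi_\ell(I)}\ell\Rightarrow\mathcal G_\pm(I)+\frac2\pi\Lambda(I)\,\mathcal R,$$
and Theorem 1 gives convergence of the variance to that of this limit. The variable $\mathcal R$ is a nonzero element of a second Wiener chaos, so its fourth cumulant is strictly positive. Adding an independent Gaussian variable does not change the fourth cumulant. Hence the limit is not Gaussian. ∎

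## References

- [Ad] J. C. Adams, On the expression of the product of any two Legendre's coefficients by means of a series of Legendre's coefficients, *Proc. Roy. Soc. London* 27 (1878).
- [AT] R. Adler, J. Taylor, *Random Fields and Geometry*, Springer, 2007.
- [AW] J.-M. Azaïs, M. Wschebor, *Level Sets and Extrema of Random Processes and Fields*, Wiley, 2009.
- [Ch] D. Cheng, Excursion probability of certain non-centered smooth Gaussian random fields, *Stochastic Process. Appl.* 126 (2016).
- [CM] V. Cammarota, D. Marinucci, A quantitative central limit theorem for the Euler–Poincaré characteristic of random spherical eigenfunctions, *Ann. Probab.* 46 (2018); arXiv:1603.09588.
- [CMW] V. Cammarota, D. Marinucci, I. Wigman, Fluctuations of the Euler–Poincaré characteristic for random spherical harmonics, *Proc. Amer. Math. Soc.* 144 (2016); arXiv:1504.01868.
- [CW] V. Cammarota, I. Wigman, Fluctuations of the total number of critical points of random spherical harmonics, arXiv:1510.00339.
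- [DST] E. Di Bernardino, R. Shevchenko, A. P. Todino, On the Euler–Poincaré characteristic of the planar Berry's random wave: fluctuations and a perturbation study, arXiv:2406.01725.
- [EL] A. Estrade, J. León, A central limit theorem for the Euler characteristic of a Gaussian excursion set, *Ann. Probab.* 44 (2016).
- [G] L. Gass, Spectral criteria for the asymptotics of local functionals of Gaussian fields and their application to nodal volumes and critical points, arXiv:2501.07356.
- [GPS] L. Gass, G. Peccati, M. Stecconi, Scars in random waves and the FGF 1/2 universality class, arXiv:2606.07842.
- [MPRW] D. Marinucci, G. Peccati, M. Rossi, I. Wigman, Non-universality of nodal length distribution for arithmetic random waves, *Geom. Funct. Anal.* 26 (2016).
- [MR] D. Marinucci, M. Rossi, Stein–Malliavin approximations for nonlinear functionals of random eigenfunctions on $S^d$, *J. Funct. Anal.* 268 (2015).
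- [MW] D. Marinucci, I. Wigman, On nonlinear functionals of random spherical eigenfunctions, *Comm. Math. Phys.* 327 (2014).
- [NP1] I. Nourdin, G. Peccati, Stein's method on Wiener chaos, *Probab. Theory Related Fields* 145 (2009).
- [NP2] I. Nourdin, G. Peccati, *Normal Approximations with Malliavin Calculus*, Cambridge University Press, 2012.
- [R] M. Rossi, The defect of random hyperspherical harmonics, arXiv:1605.03491.
- [Sz] G. Szegő, *Orthogonal Polynomials*, 4th ed., American Mathematical Society, 1975.
- [V] A. Vidotto, Random Lipschitz–Killing curvatures: reduction principles, integration by parts and Wiener chaos, arXiv:2108.01354.
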